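\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\ZZ{\mathbb{Z}}
\def\RR{\mathbb{R}}
\def\KK{\mathbb{K}}
\def\cC{\mathcal{C}}
\def\cF{\mathcal{F}}
\def\cP{\mathcal{P}}
\def\fa{\mathfrak{a}}
\def\one{\mathbf{1}}
\newcommand{\ket}[1]{\vert #1\rangle}

\title{A wall-crossing proof of the Fock space model\\
for quantum groups at roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Lanini, Ram and Sobaje defined a Fock space $\cF_\ell$ for every root datum by
straightening relations, and identified it, together with its bar involution, with a sum of
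parabolic modules for the affine Hecke algebra. We give a short proof of this theorem.
All the straightening relations, for regular and singular weights, come from a single
four-term identity. That identity follows from the quadratic relation by crossing one wall at
a time. The proof holds for every $\ell\ge1$ and does not use the Bernstein presentation.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

The $q$-deformed Fock space of type A can be built from wedges, with a rule for rewriting a
wedge whose factors are out of order \cite{KMS}. The rule is simple to apply, and it carries a
great deal of information. By the work of Leclerc-Thibon \cite{LT} and Varagnolo-Vasserot
\cite{VV}, it determines canonical bases whose coefficients are parabolic affine
Kazhdan-Lusztig polynomials, and through them the decomposition numbers of quantum
$\mathfrak{gl}_n$ at a root of unity.

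Lanini-Ram-Sobaje \cite{LRS} showed that the same rule makes sense in every Lie type. Their
main result \cite[Theorem 4.7]{LRS} is that the resulting module $\cF_\ell$ is isomorphic to a
sum of modules $\varepsilon H\one_\nu$ built from the affine Hecke algebra $H$, compatibly
with standard bases and bar involutions. From this they deduce that $\cF_\ell$ is free on the
dominant weights and that it computes Kazhdan-Lusztig polynomials and decomposition numbers
\cite[Theorems 1.1 and 4.8]{LRS}.

The work lies in checking that the straightening relations hold on the Hecke algebra side. In
\cite[Proposition 4.4]{LRS} this is done with two identities in the Bernstein presentation and
four cases, each with a regular and a singular version. The same relations occur in
Grojnowski-Haiman \cite[Proposition 6.3]{GH}, and a special case is in Nelsen-Ram
\cite[Proposition 2.1]{NR}. Buciumas-Patnaik \cite{BP} recover them from metaplectic
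Demazure-Lusztig operators; see also \cite{Bu} for types A and C. The proofs that we know all
depend on how the finite Hecke algebra commutes with translations.

In this paper we multiply on the right instead. Fix a simple root $\alpha$ and reflect an
alcove repeatedly in the walls orthogonal to $\alpha$. This gives elements $F_n\in H$,
$n\in\ZZ$. Put $U_n=F_{n-1}+vF_n$, where $v$ is the parameter of $H$. The straightening
relations all say that
$$\varepsilon\,(U_k+U_{-k})=0,$$
and this has a three-step proof.
\begin{enumerate}
\item[(a)] Moving the alcove between two consecutive walls orthogonal to $\alpha$ multiplies
all the $F_n$ by the same unit. So the alcove may be placed wherever is convenient.
\item[(b)] For $k=0$ and the fundamental alcove, the identity is the defining property of the
antisymmetrizer $\varepsilon$.
\item[(c)] For an alcove touching the next wall, $U_n(T_s+v^{-1})=U_{n-1}+U_{n+1}$ for
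$n=\pm k$. This is the induction step.
\end{enumerate}
No Bernstein relation, extended affine Weyl group or fundamental weight is needed, and singular
weights only contribute a scalar $1+v^2$.

The tools are not new. The elements attached to alcoves are the alcove walk elements of Ram
\cite{Ra}. Their independence of the walk is a theorem of G\"ortz \cite[Theorem 1.1.1]{Go},
whose idea of measuring from a distant alcove we use to reprove it. Sums of two mirror image
alcoves, and their behaviour under the right action of $H$, come from Lusztig's periodic module
\cite{Lu80}; see also Soergel \cite[\S4]{So}. The contribution here is to derive the Fock space
relations from them.

Section 1 defines $\cF_\ell$ and shows that the dominant weights span it. Section 2 defines the
Hecke module. Section 4 proves the four-term identity and the isomorphism, Theorem \ref{main},
using only textbook facts about alcoves and Hecke algebras. Section 3 is needed only for the
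application in Theorem \ref{final}. It recalls Kazhdan-Lusztig bases and the character formula
for quantum groups, which we quote, as \cite{LRS} does, and do not reprove.

\section{The Fock space}

\subsection{Generators and relations}

Let $\fa_\ZZ^*$ be the weight lattice of a complex reductive group, with Weyl group $W_0$,
positive roots $R^+$, simple roots $\alpha_i$, simple reflections $s_i$ and root lattice $Q$.
Let $w_0$ be the longest element of $W_0$ and $\rho$ the half sum of the positive roots. We
write $|w|$ for the length of $w$, and $\KK=\ZZ[v,v^{-1}]$, where $v$ is the $t^{\frac12}$ of
\cite{LRS}. Put
$$\Lambda=\rho+\fa_\ZZ^*
\qquad\hbox{and}\qquad
\Lambda^+=\{x\in\Lambda\ |\ \langle x,\alpha_i^\vee\rangle>0\hbox{ for all $i$}\},$$
and write $y\le x$ if $x-y$ is a sum of positive roots. We label a weight $\lambda$ by the point
$$x_\lambda=-w_0(\lambda+\rho)\in\Lambda.$$
Dominant weights correspond to $\Lambda^+$. Since $-w_0$ permutes the simple roots, this
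relabelling preserves the dominance order and turns the formulas of \cite[\S1.1]{LRS} into
\eqref{rels} and \eqref{bar} below.

Fix an integer $\ell\ge1$. The \emph{Fock space} $\cF_\ell$ is the $\KK$-module with generators
$\ket{x}$, $x\in\Lambda$, and the following relations. If
$\langle x,\alpha_i^\vee\rangle=k\ell+j$ with $k\ge0$ and $0\le j<\ell$, and
$x'=x-j\alpha_i$, then
\begin{equation}\label{rels}
\ket{s_ix}=\begin{cases}
0, &\hbox{if $k=0$ and $j=0$,}\\
-\ket{x}, &\hbox{if $k>0$ and $j=0$,}\\
-v\ket{x}, &\hbox{if $k=0$ and $j>0$,}\\
-v\ket{s_ix'}-\ket{x'}-v\ket{x}, &\hbox{if $k>0$ and $j>0$.}
\end{cases}
\end{equation}
With $N_x=\mathrm{Card}\{\beta\in R^+\ |\ \langle x,\beta^\vee\rangle\in\ell\ZZ\}$, the
\emph{bar involution} is given by
\begin{equation}\label{bar}
\overline{v}=v^{-1}
\qquad\hbox{and}\qquad
\overline{\ket{x}}=(-1)^{|w_0|}\,v^{N_x-|w_0|}\,\ket{w_0x}.
\end{equation}
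That \eqref{bar} respects \eqref{rels} is part of what we prove.

\begin{remark}
In \cite{LRS} the first line of \eqref{rels} is merged with the second, and so reads
$2\ket{x}=0$. It must be understood as $\ket{x}=0$ (compare \cite[Proposition 4.4(a)]{LRS}),
since otherwise $\ket{0}$ is a nonzero torsion element for $SL_2$. By Theorem \ref{FisKL},
$\cF_\ell$ is the module of the literal presentation divided by its torsion.
\end{remark}

\subsection{The KL-module structure}

A \emph{KL-module} is a free $\KK$-module with a semilinear involution and a basis, indexed by
a poset with finitely many elements below any given one, in which the involution is
unitriangular. The poset $\Lambda^+$ has this finiteness property. Indeed, if $y\in\Lambda^+$
and $x-y=\sum n_i\alpha_i$, then $\sum n_i\le\langle x,\rho^\vee\rangle$, where $\rho^\vee$ is
the half sum of the positive coroots.

\begin{thm}\label{FisKL}
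Formula \eqref{bar} defines an involution of $\cF_\ell$. With this involution and the basis
$\{\ket{x}\ |\ x\in\Lambda^+\}$, the Fock space is a KL-module.
\end{thm}

This is proved together with Theorem \ref{main}. The part that can be seen directly from the
relations is the following.

\begin{lemma}\label{span}
Let $x\in\Lambda$ with $\langle x,\alpha_i^\vee\rangle\ge0$ for all $i$.
\begin{enumerate}
\item[(a)] For $z\in W_0$, $\ket{zx}$ is a linear combination of the $\ket{y}$ with
$y\in\Lambda^+$ and $y\le x$.
\item[(b)] If $x\in\Lambda^+$ then $\ket{w_0x}\equiv(-1)^{|w_0|}v^{|w_0|-N_x}\ket{x}$ modulo the
span of the $\ket{y}$ with $y\in\Lambda^+$ and $y<x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\Pi$ be the set of points of $x+Q$ in the convex hull of $W_0x$. It is finite and
$W_0$-stable, and all its points are $\le x$. If $y\in\Pi$ is not in $\Lambda^+$, choose $i$
with $\langle y,\alpha_i^\vee\rangle\le0$. Then \eqref{rels} rewrites $\ket{y}$ using only
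points of $\Pi$ that are greater than $y$, namely points of the segment from $y$ to $s_iy$.
Repeat until only points of $\Lambda^+$ remain.

(b) Let $y\in W_0x$ with $\langle y,\alpha_i^\vee\rangle>0$. In the last line of \eqref{rels},
the points $y'$ and $s_iy'$ lie strictly between $y$ and $s_iy$. So they belong to
$\Pi\setminus W_0x$, and by (a) their terms are $\equiv0$. Hence
$\ket{s_iy}\equiv-\ket{y}$ if $\ell$ divides $\langle y,\alpha_i^\vee\rangle$, and
$\ket{s_iy}\equiv-v\ket{y}$ otherwise. Go from $x$ to $w_0x$ along a reduced word for $w_0$.
The pairings met on the way are the $\langle x,\beta^\vee\rangle$, one for each $\beta\in R^+$.
\end{proof}

\section{The Hecke module}

\subsection{Alcoves}

For $\beta\in R^+$, the \emph{$\beta$-walls} in $\fa_\ZZ^*\otimes\RR$ are the hyperplanes
$\langle x,\beta^\vee\rangle=k\ell$, $k\in\ZZ$. A point is \emph{above} such a wall if
$\langle x,\beta^\vee\rangle>k\ell$. The \emph{alcoves} are the components of the complement of
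the walls, and
$$A=\{x\ |\ 0<\langle x,\beta^\vee\rangle<\ell\hbox{ for all $\beta\in R^+$}\}$$
is one of them. The reflections in the walls generate the affine Weyl group
$W=W_0\ltimes\ell Q$. Let $S$ be the set of reflections in the walls of $A$. We use the
following standard facts \cite[Ch.\ V \S3 and Ch.\ VI \S2]{Bou}.

The pair $(W,S)$ is a Coxeter system, and $w\mapsto wA$ is a bijection from $W$ to the alcoves.
The neighbours of $wA$ are the $wsA$, $s\in S$, so a word in $S$ is a \emph{walk} through
alcoves starting at $A$. Reduced words give the shortest walks. A shortest walk between two
alcoves crosses each wall separating them once, and crosses no other wall. The closure
$\bar A$ is a fundamental domain for $W$. The stabilizer $W_\nu$ of $\nu\in\bar A$ is finite
and is generated by $S\cap W_\nu$.

Thus each $x\in\Lambda$ is $w\nu$ for a unique $\nu\in\bar A\cap\Lambda$. Let $w_x$ be the
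shortest such $w$. Among these $w$, it is the one for which no wall through $x$ separates $wA$
from $A$. Finally, it is immediate from the definition of ``above'' that
\begin{equation}\label{orient}
\begin{array}{l}
\hbox{an element of $W$ with linear part $z\in W_0$ preserves the relation}\\
\hbox{``above'' for $\beta$-walls if $z\beta\in R^+$, and reverses it otherwise.}
\end{array}
\end{equation}

\subsection{Definition of $\cP$}

The \emph{affine Hecke algebra} $H$ has $\KK$-basis $\{T_w\ |\ w\in W\}$, with $T_1=1$ and, for
$s\in S$,
\begin{equation}\label{Hecke}
T_wT_s=T_{ws}\quad\hbox{if $|ws|>|w|$},
\qquad\hbox{and}\qquad
T_s+v^{-1}=T_s^{-1}+v.
\end{equation}
Its bar involution is the ring automorphism with $\overline v=v^{-1}$ and
$\overline{T_s}=T_s^{-1}$. For $\nu\in\bar A$ let $L_\nu$ be the largest length of an element of
$W_\nu$. The elements
$$\varepsilon=\sum_{z\in W_0}(-v)^{|w_0|-|z|}T_z
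\qquad\hbox{and}\qquad
\one_\nu=\sum_{z\in W_\nu}v^{|z|-L_\nu}T_z$$
are bar invariant, with $\varepsilon T_{s_i}=-v^{-1}\varepsilon$ and
$T_s\one_\nu=v\one_\nu$ for $s\in S\cap W_\nu$. Form the external direct sums
$$M=\bigoplus_{\nu\in\bar A\cap\Lambda}H\one_\nu
\qquad\hbox{and}\qquad
\cP=\varepsilon M=\bigoplus_{\nu\in\bar A\cap\Lambda}\varepsilon H\one_\nu.$$
Each summand is a bar-stable submodule of $H$. So $\cP$ is torsion free and has a bar
involution. The module $M$ has the basis
$$m_x=T_{w_x}\one_\nu,\qquad\hbox{for $x=w_x\nu\in\Lambda$.}$$

\begin{lemma}\label{indep}
If $x\in\Lambda^+$ then $\varepsilon m_x=\sum_{z\in W_0}(-v)^{|w_0|-|z|}m_{zx}$. In particular
the $\varepsilon m_x$, $x\in\Lambda^+$, are linearly independent.
\end{lemma}

\begin{proof}
Let $z\in W_0$. The walls separating $A$ from $zA$ pass through $0$. Those separating $zA$ from
$zw_xA$ do not, because $A$ and $w_xA$ are both in the dominant chamber. Hence
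$T_zT_{w_x}=T_{zw_x}$. A wall through $zx$ is not of the first kind, since $x\in\Lambda^+$, nor
of the second kind, by the choice of $w_x$. Hence $zw_x=w_{zx}$ and $T_zm_x=m_{zx}$. The points
$zx$, for $z\in W_0$ and $x\in\Lambda^+$, are all distinct.
\end{proof}

\begin{remark}
The module $\cP$ is the $\cP^+_{-\ell-h}$ of \cite{LRS}. In the notation used there,
$\lambda=w_0w\circ(-\nu-\rho)$ is equivalent to $x_\lambda=w\nu$, the set $A_{-\ell-h}$ is to be
read as the closed alcove $\{-\nu-\rho\ |\ \nu\in\bar A\cap\Lambda\}$, and
$[T_\lambda]=\varepsilon m_{x_\lambda}$ for dominant $\lambda$. We take $W$ to be a Coxeter
group, as in \cite[\S\S2--3]{LRS}. Allowing translations by all weights, as in
\cite[\S4]{LRS}, groups our summands into orbits of the length zero elements, and each such
orbit is then to be counted once.
\end{remark}

\section{Kazhdan-Lusztig bases and quantum groups}

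For $u\in W$ there is a unique bar invariant element
$$C_u=\sum_{w\le u}(-1)^{|u|-|w|}P_{w,u}\,T_w\in H,
\qquad\hbox{with $P_{u,u}=1$ and $P_{w,u}\in v\ZZ[v]$ for $w<u$,}$$
where $\le$ is the Bruhat order \cite{KL79}. Put $P_{w,u}=0$ if $w\not\le u$. If $u$ is longest
in $W_0u$, then $T_{s_i}C_u=-v^{-1}C_u$ for all $i$ \cite[\S2.3]{KL79}, and so
$C_u\in\varepsilon H$. Thus
$$K_x=C_{w_0w_x}\one_\nu,\qquad\hbox{for $x=w_x\nu\in\Lambda^+$,}$$
is a bar invariant element of $\cP$.

Let $q^2$ be a primitive $\ell$th root of unity. Let $\Delta_q(\lambda)$ and $L_q(\lambda)$ be
the Weyl module and the simple module of highest weight $\lambda$ for the quantum group, and let
$\Delta_q(\lambda)^{(r)}$, $r\ge0$, be the Jantzen filtration. Put
$$J_{\lambda\mu}=\sum_{r\ge0}
\big[\Delta_q(\lambda)^{(r)}/\Delta_q(\lambda)^{(r+1)}:L_q(\mu)\big]\,v^r.$$
Representation theory enters \cite{LRS} through one statement, which does not involve the Fock
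space:
\begin{equation}\label{QG}
\varepsilon m_{x_\lambda}=\sum_\mu J_{\lambda\mu}\,K_{x_\mu},
\qquad\hbox{for all dominant $\lambda$.}\tag{QG}
\end{equation}
It is quoted in \cite[\S3.4]{LRS}, for the simply laced case, from the work of Kazhdan-Lusztig
\cite{KL94}, Kashiwara-Tanisaki \cite{KT} and Shan \cite{Sh}. At $v=1$ it is Lusztig's character
formula. In simply laced type this is a theorem whenever the Kazhdan-Lusztig equivalence holds,
in particular for all $\ell$ in type A and for large $\ell$ in types D and E; see
\cite[\S1 and \S2.2]{Ko}. The treatment of the Jantzen filtration in \cite{Sh} is written for
$\mathfrak{gl}_n$ and $\ell\ge3$. We make no new claim about the range of \eqref{QG}, and use it
only in Theorem \ref{final}(b).

\section{The Fock space as a Hecke module}

\subsection{The elements $X^w$}

A step from $wA$ to $wsA$ \emph{goes up} if $wsA$ is above the wall that is crossed.

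\begin{lemma}\label{walk}
There are unique elements $X^w\in H$, $w\in W$, such that $X^1=1$ and
\begin{equation}\label{step}
X^{ws}=\begin{cases}
X^wT_s, &\hbox{if the step from $wA$ to $wsA$ goes up,}\\
X^wT_s^{-1}, &\hbox{if it goes down.}
\end{cases}
\end{equation}
They span $H$, they satisfy $\overline{X^w}=T_{w_0}X^{w_0w}$, and $X^w=T_w$ if $wA$ is in the
dominant chamber.
\end{lemma}

\begin{proof}
We must show that two walks from $A$ to $wA$ give the same product of factors $T_s^{\pm1}$.
Choose $g\in W$ such that $g^{-1}A$ is below all the walls that the two walks cross. A step from
$uA$ to $usA$ in either walk goes up exactly when it moves away from $g^{-1}A$, that is, when
$|gus|>|gu|$. So $T_{gus}=T_{gu}T_s^{\pm1}$ with the same sign as in \eqref{step}, and both
products equal $T_g^{-1}T_{gw}$.

By \eqref{Hecke} and \eqref{step}, the span of the $X^w$ is a right ideal containing $1$, so it
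is $H$. A shortest walk from $A$ to a dominant alcove only goes up, which gives $X^w=T_w$ in
that case. To reach $w_0wA$, first take a shortest walk from $A$ to $w_0A$. It only goes down,
and contributes $T_{w_0}^{-1}$. Then follow the image under $w_0$ of a walk from $A$ to $wA$.
By \eqref{orient} every sign is reversed, so this part contributes $\overline{X^w}$.
\end{proof}

\subsection{The four-term identity}

Fix a simple root $\alpha=\alpha_i$. The $\alpha$-walls cut the space into the strips
$$\Sigma_n=\{x\ |\ n\ell<\langle x,\alpha^\vee\rangle<(n+1)\ell\},\qquad n\in\ZZ.$$
Let $\tau\in W$ be the translation by $\ell\alpha$, and define $g_n\in W$ by $g_0=1$,
$g_{-1}=s_i$ and $g_{n+2}=\tau g_n$. Then $g_n\Sigma_0=\Sigma_n$ and $s_ig_n=g_{-n-1}$, and
$g_{n-1}g_n^{-1}$ is the reflection in the wall $\langle x,\alpha^\vee\rangle=n\ell$. The linear
part of $g_n$ is $1$ or $s_i$, and $s_i$ permutes $R^+\setminus\{\alpha\}$. So, by
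\eqref{orient},
\begin{equation}\label{gn}
\hbox{every $g_n$ preserves the relation ``above'' for walls that are not $\alpha$-walls.}
\end{equation}
For $w\in W$ with $wA\subseteq\Sigma_0$ put
$$F_n(w)=X^{g_nw},\qquad U_n(w)=F_{n-1}(w)+vF_n(w),\qquad E_n(w)=U_n(w)+U_{-n}(w).$$

\begin{prop}\label{four}
If $wA\subseteq\Sigma_0$ and $k\ge0$ then $\varepsilon E_k(w)=0$.
\end{prop}

\begin{proof}
Suppose $wA$ and $wsA$ both lie in $\Sigma_0$. By \eqref{gn}, the steps from $g_nwA$ to
$g_nwsA$, $n\in\ZZ$, either all go up or all go down. Hence $E_k(ws)=E_k(w)T_s^{\pm1}$. Any two
alcoves in $\Sigma_0$ are joined by a walk inside $\Sigma_0$. So, for each $k$, it is enough to
prove the identity for one $w$ of our choice.

For $k=0$ choose $w=1$. Then $E_0(1)=2(T_{s_i}^{-1}+v)$, and $\varepsilon(T_{s_i}^{-1}+v)=0$.

To pass from $k$ to $k+1$, choose $w$ so that $g_kwA$ has a facet on the wall between $\Sigma_k$
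and $\Sigma_{k+1}$, and drop $w$ from the notation for $F_n$, $U_n$ and $E_n$. Then
$g_{k+1}w=g_kws$ for some $s\in S$. Applying powers of $\tau$ gives $g_{n+1}w=g_nws$ for all
$n\equiv k\bmod 2$, and these steps go up. For such $n$ we therefore have $F_nT_s=F_{n+1}$ and
$F_{n-1}T_s^{-1}=F_{n-2}$. By \eqref{Hecke},
\begin{align*}
U_n\,(T_s+v^{-1})&=F_{n-1}(T_s^{-1}+v)+vF_n(T_s+v^{-1})\\
&=(F_{n-2}+vF_{n-1})+(F_n+vF_{n+1})=U_{n-1}+U_{n+1}.
\end{align*}
Adding the cases $n=k$ and $n=-k$ gives
$$E_k\,(T_s+v^{-1})=E_{k-1}+E_{k+1}.$$
If $k>0$ then $\varepsilon E_{k+1}=0$ by induction. If $k=0$ then the right side is $2E_1$, and
again $\varepsilon E_1=0$.
\end{proof}

\subsection{The relations satisfied by $[X_x]$}

Let $x=w\nu\in\Lambda$, with $w\in W$ and $\nu\in\bar A$. Let $e(w,x)$ be the number of walls
through $x$ that $wA$ is above, and define
\begin{equation}\label{Xx}
[X_x]=v^{-e(w,x)}\,\varepsilon X^w\one_\nu\in\cP.
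\end{equation}
This does not depend on the choice of $w$. Indeed, replacing $w$ by $ws$ with
$s\in S\cap W_\nu$ crosses one wall, which passes through $x$. This changes $e(w,x)$ by $\pm1$
and multiplies $X^w\one_\nu$ by $v^{\pm1}$, with the same sign.

\begin{prop}\label{props}
The elements $[X_x]$, $x\in\Lambda$, span $\cP$ and have the following properties.
\begin{enumerate}
\item[(a)] $[X_x]=\varepsilon m_x$ for $x\in\Lambda^+$.
\item[(b)] $\overline{[X_x]}=(-1)^{|w_0|}v^{N_x-|w_0|}[X_{w_0x}]$.
\item[(c)] They satisfy the relations \eqref{rels}.
\end{enumerate}
\end{prop}

\begin{proof}
They span $\cP$ because the $X^w$ span $H$.

(a) The alcove $A$ is below every wall through $x$, hence so is $w_xA$. Thus $e(w_x,x)=0$, and
$X^{w_x}=T_{w_x}$ by Lemma \ref{walk}.

(b) There are $N_x$ walls through $x$, so $e(w,x)+e(w_0w,w_0x)=N_x$ by \eqref{orient}. By
Lemma \ref{walk},
$$\overline{[X_x]}=v^{e(w,x)}\,\varepsilon T_{w_0}X^{w_0w}\one_\nu
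=(-v^{-1})^{|w_0|}\,v^{N_x}\,[X_{w_0x}].$$

(c) Let $x$, $i$, $k$, $j$ and $x'$ be as in \eqref{rels}. Choose an alcove in $\Sigma_k$ whose
closure contains $x$, and write it as $g_kwA$, so that $x=g_kw\nu$ with $\nu\in\bar A$. The four
terms $X^{g_nw}$ of $E_k(w)$ are described by the table
$$\begin{array}{l|cccc}
n & -k-1 & -k & k-1 & k\\ \hline
\hbox{coefficient in $E_k(w)$} & 1 & v & 1 & v\\
\hbox{the point $g_nw\nu$} & s_ix & s_ix' & x' & x
\end{array}$$
By \eqref{gn}, the walls that are not $\alpha$-walls contribute the same number $e$ to each of
the four exponents $e(g_nw,g_nw\nu)$. If $j>0$, no $\alpha$-wall contains any of the four
points. If $j=0$, then $x'=x$ and each point is on one $\alpha$-wall, which contributes $1$ in
the second and fourth columns and $0$ in the other two. So the equation
$v^{-e}\varepsilon E_k(w)\one_\nu=0$ from Proposition \ref{four} reads
$$\begin{array}{ll}
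[X_{s_ix}]+v[X_{s_ix'}]+[X_{x'}]+v[X_x]=0, &\hbox{if $j>0$,}\\[4pt]
(1+v^2)\big([X_{s_ix}]+[X_x]\big)=0, &\hbox{if $j=0$.}
\end{array}$$
When $k=0$ we have $x'=s_ix$, and each term occurs twice. Since $\cP$ is torsion free, the
factors $2$ and $1+v^2$ can be cancelled, and this leaves \eqref{rels}.
\end{proof}

\begin{remark}
The element $[X_{x_\lambda}]$ is the $[X_\lambda]$ of \cite[\S4.2]{LRS}. To see this, let
$t_\mu$ be the translation by $\ell\mu$. By \eqref{orient}, $X^{t_\mu w}=X^{t_\mu}X^w$. Also
$X^{t_\mu}=T_{t_\mu}$ for dominant $\mu$, and $X^z=T_{z^{-1}}^{-1}$ for $z\in W_0$. So
$X^{t_\mu z}$ is the element $X^\mu T_{z^{-1}}^{-1}$ used there, and the condition (X) imposed
there selects the $w$ with $e(w,x)=0$.
\end{remark}

\subsection{Comparing $\cF_\ell$ and $\cP$}

\begin{thm}\label{main}
There is an isomorphism of $\KK$-modules
$$\Phi\colon\cF_\ell\longrightarrow\cP,\qquad \Phi(\ket{x})=[X_x]\quad\hbox{for all $x\in\Lambda$.}$$
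It takes the basis $\{\ket{x}\ |\ x\in\Lambda^+\}$ to the basis
$\{\varepsilon m_x\ |\ x\in\Lambda^+\}$, and the involution \eqref{bar} to the bar involution of
$\cP$. Both modules are KL-modules for the dominance order.
\end{thm}

\begin{proof}[Proof of Theorems \ref{FisKL} and \ref{main}]
By Proposition \ref{props}, $\Phi$ is well defined and surjective. The $\ket{x}$ with
$x\in\Lambda^+$ span $\cF_\ell$ by Lemma \ref{span}(a), and their images $\varepsilon m_x$ are
linearly independent by Lemma \ref{indep}. So both families are bases and $\Phi$ is bijective.
Transport the bar involution of $\cP$ to $\cF_\ell$. By Proposition \ref{props}(b) it is given
by \eqref{bar}, and by Lemma \ref{span}(b) it is unitriangular.
\end{proof}

As in any KL-module \cite[Lemma 24.2.1]{Lu93}, there is a basis $\{\cC_x\ |\ x\in\Lambda^+\}$ of
$\cF_\ell$ consisting of bar invariant elements with
$$\cC_x=\sum_{y\in\Lambda^+}p_{yx}\ket{y},
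\qquad p_{xx}=1,\qquad p_{yx}\in v\ZZ[v]\quad\hbox{for $y\ne x$.}$$
These conditions determine $\cC_x$. Indeed, a bar invariant element with all its coefficients in
$v\ZZ[v]$ is zero, as one sees by looking at a maximal point of its support. Define $d_{xy}$ by
$\ket{x}=\sum_y d_{xy}\,\cC_y$.

\begin{thm}\label{final}
Let $x,y\in\Lambda^+$, with $x=w_x\nu$.
\begin{enumerate}
\item[(a)] $\Phi(\cC_x)=K_x$. If $y\notin Wx$ then $p_{yx}=d_{xy}=0$. If $y\in Wx$ then $p_{yx}$
is the parabolic singular Kazhdan-Lusztig polynomial
$$p_{yx}=(-1)^{|w_x|-|w_y|}\sum_{z\in W_\nu}(-v)^{|z|}\,P_{w_0w_yz,\;w_0w_x}.$$
\item[(b)] Whenever \eqref{QG} holds, $d_{x_\lambda x_\mu}=J_{\lambda\mu}$. Whenever it holds at
$v=1$, the value of $d_{x_\lambda x_\mu}$ at $v=1$ is the decomposition number
$[\Delta_q(\lambda):L_q(\mu)]$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) The element $K_x$ is bar invariant and lies in the summand $\varepsilon H\one_\nu$, so it
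involves $\varepsilon m_y$ only for $y\in Wx$. By Lemma \ref{indep}, the coefficient of
$\varepsilon m_y$ in $K_x$ equals the coefficient of $m_{w_0y}$ in $K_x$. The proof of that
lemma gives $w_{w_0y}=w_0w_y$, so $T_{w_0w_yz}\one_\nu=v^{|z|}m_{w_0y}$ for $z\in W_\nu$. Hence
this coefficient is the displayed sum. The sum is $1$ for $y=x$ and lies in $v\ZZ[v]$ for
$y\ne x$, so $\Phi(\cC_x)=K_x$. The matrix $(p_{yx})$ has one block for each $W$-orbit, and
therefore so does its inverse.

(b) Apply $\Phi^{-1}$ to \eqref{QG} and compare the coefficients of $\cC_{x_\mu}$.
\end{proof}

\end{document}
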